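\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb Q}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Solutions to the polygon equations]{Finite bijective solutions to all polygon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81R12, 20B25; Secondary: 16T25, 20D40, 57Q15}
\keywords{Polygon equation, Pentagon equation, Heptagon equation, Set-theoretic solution, Exact factorization}

\begin{document}

\begin{abstract}
The Pentagon Equation belongs to the infinite hierarchy of polygon equations, which encode Pachner moves in all dimensions. We classify the finite bijective set-theoretic solutions to every equation of this hierarchy in terms of finite groups. We first prove that all partial inverses of such a solution exist. We then show that a solution to the $(2m+3)$-gon equation on a set $S$ determines a finite group with $m$ commuting actions on $S$, together with $m+1$ invariant equivalence relations. These data satisfy a finite exactness condition, they recover the solution, and they are unique up to isomorphism. Conversely, all exact data give solutions. For $m=1$ exactness means an exact factorization of a group, which is the theorem of Colazzo, Okni\'nski and Van Antwerpen. As applications, we construct non-abelian solutions from chains of subgroups and show that the $(2m+3)$-gon equation has exactly $3^m$ bijective solutions of each prime cardinality.
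\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge0$, a nonempty set $S$ and a map $T\colon S^{m+1}\to S^{m+1}$. Take one copy of $S$, called a \emph{wire}, for each pair $(p,q)$ with $0\le p\le q\le m$. Let $T_{(j)}$ and $T_{[l]}$ denote $T$ applied to the wires
\[
(0,j),\dots,(j-1,j),(j,j),\dots,(j,m)
\]
and
\[
(0,l-1),\dots,(l-1,l-1),(l,l),\dots,(l,m),
\]
respectively. The pair $(S,T)$ is a \emph{set-theoretic solution to the $(2m+3)$-gon equation}, or a \emph{solution of order $m$}, if
\begin{equation}\label{eq:polygon}
T_{(m)}\cdots T_{(1)}T_{(0)}=T_{[0]}T_{[1]}\cdots T_{[m+1]}.
\end{equation}
For $m=0$ this says $T=T^2$. With the wires numbered lexicographically, the next two cases are
\[
T_{23}T_{12}=T_{12}T_{13}T_{23},\qquad
T_{356}T_{245}T_{123}=T_{123}T_{145}T_{246}T_{356}.
\]
The first is the Pentagon Equation; conjugating $T$ by the flip gives the form used in \cite{COV}. The second is the Heptagon Equation.

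The polygon equations were introduced by Dimakis and M\"uller-Hoissen \cite{DM}. They extend the Pentagon Equation as the simplex equations extend the Yang--Baxter Equation, and \eqref{eq:polygon} is the algebraic form of a Pachner move in dimension $2m+1$. Their solutions are used to build solutions to simplex equations \cite{DM,DKo,KS,MM1}. The equations for even polygons concern maps between different powers of $S$, so they have no finite bijective solutions with $|S|>1$.

For the Pentagon Equation there is a developed structure theory. Baaj and Skandalis \cite{BS} showed that sufficiently regular measurable solutions come from matched pairs of locally compact groups. Colazzo, Jespers and Kubat \cite{CJK} described the involutive solutions. Colazzo, Okni\'nski and Van Antwerpen \cite{COV} proved, with no regularity assumption, that a finite bijective solution amounts to a matched pair of groups and a set. For the higher equations, the work known to us concerns constructions, relations between neighbouring equations, and cohomology \cite{DKo,MH,MM1,MM2}. It is noted in \cite{MM2} that even examples remain rare. We know of no classification for any equation beyond the pentagon.

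In this paper we classify the finite bijective solutions for every $m$. To state the result we need some terminology.

Let $I$ be a totally ordered set. An $r$-subset $A$ cuts $I\setminus A$ into $r+1$ possibly empty intervals, the \emph{gaps} of $A$, numbered $0,\dots,r$. The list of their sizes is the \emph{type} of $A$ in $I$, and $A$ is \emph{spaced} if no gap is empty. A set $\{v_0<\dots<v_{2m}\}$ has exactly one spaced $m$-subset, its \emph{core} $\{v_1,v_3,\dots,v_{2m-1}\}$. A \emph{potential} on $I$ is a family $\xi=(\xi_J)$ of elements of $S$ indexed by the $m$-subsets $J\subseteq I$. Let $K\subseteq I$ have $m-1$ elements and let $u=(u_1,\dots,u_m)\in\Sym(S)^m$. \emph{Switching by $u$ at $K$} replaces each entry $\xi_{K\cup a}$ by $u_l\xi_{K\cup a}$, where $a$ is the $l$-th element of $K\cup a$, and keeps all other entries.

\begin{defn}\label{def:system}
A \emph{switching system} of order $m\ge1$ on a finite set $S$ consists of
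\begin{itemize}
\item a subgroup $U\le\Sym(S)^m$ whose projections $\Gamma_1,\dots,\Gamma_m\le\Sym(S)$ centralize one another, and
\item equivalence relations $\sim_0,\dots,\sim_m$ on $S$, invariant under all $\Gamma_l$.
\end{itemize}
Put $Y_i=S/{\sim_i}$. Let $I$ be finite. For a non-spaced $m$-subset $J$, let $Y_J$ be the quotient of $S$ by the join of those $\sim_i$ for which gap $i$ of $J$ is empty. The group $G(I)=U^{\binom{I}{m-1}}$ acts by switchings on the potentials and on the \emph{boundary} $B(I)=\prod_{J\text{ not spaced}}Y_J$. The system is \emph{exact} if:
\begin{enumerate}
\item[(E1)] $|U|=|Y_0|\,|Y_1|\cdots|Y_m|$;
\item[(E2)] $G(I)$ is transitive on $B(I)$ for $|I|=2m+1$ and $|I|=2m+2$;
\item[(E3)] for $|I|=2m+1$, the stabilizer of a point of $B(I)$ acts trivially on the entry indexed by the core.
\end{enumerate}
\end{defn}

Consider an exact system and an element $e\in S$. Write $o\in B(I)$ for the image of the constant potential $e$. For a potential $\xi$ on $2m+1$ points, choose $\sigma\in G(I)$ taking the image of $\xi$ in $B(I)$ to $o$, and put
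\begin{equation}\label{eq:f}
f(\xi)=(\sigma\xi)_{\mathrm{core}}.
\end{equation}
By (E3) this does not depend on $\sigma$. An isomorphism of solutions, or of switching systems, is a bijection of the underlying sets that carries one structure to the other.

\begin{thm}\label{main}
Let $m\ge1$. For every exact switching system of order $m$ on $S$ and every $e\in S$ there is a unique map $T$ such that
\begin{equation}\label{eq:star}\tag{$\star$}
T\bigl(f(\xi^{1}),f(\xi^{3}),\dots,f(\xi^{2m+1})\bigr)
=\bigl(f(\xi^{0}),f(\xi^{2}),\dots,f(\xi^{2m})\bigr)
\end{equation}
for all potentials $\xi$ on $\{0,\dots,2m+1\}$, where $\xi^j$ is the restriction of $\xi$ to the complement of $j$. This map is a bijective solution to the $(2m+3)$-gon equation, and every finite bijective solution is of this form. The construction induces a bijection between isomorphism classes of exact switching systems and isomorphism classes of finite bijective solutions of order $m$.
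\end{thm}

For $m=1$, exactness says that $U$ acts simply transitively on $Y_0\times Y_1$. The two point stabilizers then form an exact factorization of $U$, and Theorem~\ref{main} becomes the theorem of \cite{COV}. As in that case, the result reduces the problem to finite group theory; it does not list the groups that occur. For $m\ge2$ there are new phenomena. Several non-abelian groups can be linked in a chain, and a set on which the solution looks trivial need not split off as a direct factor.

The proof has three main steps. In Section~\ref{sec:nondeg} we show that every finite bijective solution is non-degenerate in the strongest sense: any inputs of $T$ can be exchanged for the corresponding outputs (Theorem~\ref{thm:nondeg}). For $m=1$ this corresponds to the first step of \cite{COV}, which uses the structure of finite simple semigroups. Our argument counts periodic points of two conjugate maps. In Section~\ref{sec:potential} we recover the function $f$ from $T$. After treating the direct construction in Section~\ref{sec:construct}, we find the group $U$ in Section~\ref{sec:recover}. The difficulty there is to produce enough switchings, and it is resolved by a count in which every inequality is forced to be an equality (Proposition~\ref{pro:count}). Section~\ref{sec:complete} completes the proof, and Section~\ref{sec:examples} contains examples and applications.

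Some of our language is borrowed. The view of solutions as colourings of simplices is standard; see \cite[\S3.7]{DK} for the pentagon. Lemmas~\ref{lem:lower} and~\ref{lem:glue} are elementary forms of known facts on cyclic polytopes \cite{Ra} and higher Segal objects \cite{Wa}. Potentials are modelled on the representation of contractable random arrays \cite{Ka}, and the word switching comes from the theory of two-graphs \cite{Se}.

\section{Bijective solutions are non-degenerate}\label{sec:nondeg}

Let $S$ be finite and let $T$ be a bijection of $S^{m+1}$. We work with its graph
\[
R=\{(x_0,\dots,x_{2m+1}) : T(x_1,x_3,\dots,x_{2m+1})=(x_0,x_2,\dots,x_{2m})\}.
\]
In a totally ordered set, a \emph{simplex} is a $(2m+1)$-subset and a \emph{cell} is a $(2m+2)$-subset. Their vertices are numbered increasingly from $0$, and face $j$ of a cell omits vertex $j$. A \emph{colouring} assigns an element of $S$ to each simplex so that the faces of each cell give an element of $R$.

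A colouring of $\{0,\dots,2m+2\}$ is called an \emph{array}. We write $x_{ab}=x_{ba}$ for the colour of the simplex omitting $a$ and $b$. Thus each \emph{row} $(x_{ab})_{b\ne a}$ lies in $R$. For $0\le p\le q\le m$ we call $x_{2p+1,2q+2}$ an \emph{input} and $x_{2p,2q+1}$ an \emph{output}.

Put the inputs on the wires $(p,q)$. The left side of \eqref{eq:polygon} computes the rows $1,3,\dots,2m+1$ in turn, and the right side computes the rows $2m+2,2m,\dots,0$. Both end with the outputs on the wires. An entry shared by an odd and an even row is an input or an output. Hence \emph{$T$ is a solution if and only if every choice of inputs extends to an array.}

For the rest of this section $T$ is a solution. The description above has the following consequences.
\begin{enumerate}
\item[(R1)] There is exactly one array with given inputs, and exactly one with given outputs. The odd rows can be any elements of $R$ that agree on shared entries, and so can the even rows.
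\item[(R2)] Each row of a uniformly random array is uniformly distributed on $R$, since the wires are uniformly distributed at each stage.
\item[(R3)] Reversing the coordinates of $R$ gives another solution, its \emph{mirror}.
\end{enumerate}

In a finite ordered set, write $j^-$ and $j^+$ for the neighbours of $j$. A spaced set $\{j_1<\dots<j_m\}$ is the core of the \emph{lower simplex} $\{\min,j_1,j_1^+,\dots,j_m,j_m^+\}$ and of the \emph{upper simplex} $\{j_1^-,j_1,\dots,j_m^-,j_m,\max\}$.

\begin{lem}\label{lem:lower}
On a finite ordered set, any choice of colours for the lower simplices extends to a unique colouring. The same holds for the upper simplices.
\end{lem}

\begin{proof}
Order the simplices $v$ lexicographically by $(v_0,-v_1,v_2,-v_3,\dots)$. In each cell the odd faces precede the even faces. Call $t\notin v$ \emph{active} for $v$ if $v$ is an even face of $v\cup t$. The lower simplices are exactly those with no active vertex.

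Colour the other simplices in order, using the relation $R$ in $v\cup t$ for an active $t$. This proves uniqueness. For existence we show by induction that two active vertices $t,t'$ give the same colour. Choose an array on $v\cup\{t,t'\}$ whose inputs preceding $v$ have the colours already assigned. By induction it agrees with the assigned colours on all its simplices preceding $v$. So both $t$ and $t'$ give the colour of $v$ in this array. The second statement follows from (R3).
\end{proof}

By Lemma~\ref{lem:lower} and Ramsey's theorem there is $e\in S$ with $(e,\dots,e)\in R$. We fix such a \emph{base point}. A set of positions $Z\subseteq\{0,\dots,2m+1\}$ is a \emph{basis} if the projection $R\to S^Z$ is bijective.

\begin{thm}\label{thm:nondeg}
For a finite bijective solution, every set consisting of one element from each pair $\{2i,2i+1\}$, $0\le i\le m$, is a basis.
\end{thm}

\begin{proof}
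We prove the following by descending induction on $k$, for every set $Z$ consisting of one element from each pair $\{2i,2i+1\}$ with $k<i\le m$.
\begin{enumerate}
\item[(A$_k$)] Both $Z\cup\{1,3,\dots,2k+1\}$ and $Z\cup\{0,2,\dots,2k\}$ are bases.
\item[(B$_k$)] Fix an array, and consider the arrays that share with it the rows $z+1$, $z\in Z$. Exactly one of them has any prescribed inputs with $q\le k$, and exactly one has any prescribed outputs with $q\le k$.
\end{enumerate}
Both hold for $k=m$, and (A$_0$) is the theorem. Note that in a row $a\le 2k+2$ the entry in position $z\in Z$ is $x_{a,z+1}$.

By (A$_k$), the elements of $R$ with $x_z=e$ for all $z\in Z$ define a bijection
\[
T_Z\colon(x_1,x_3,\dots,x_{2k+1})\mapsto(x_0,x_2,\dots,x_{2k}).
\]
By (B$_k$) for the constant array, $T_Z$ is a solution of order $k$. Now let $k\ge1$.

\emph{Step 1: a semigroup of constant rank.}
Put $E=\{1,3,\dots,2k-1\}$. For $y\in S^{E\cup Z}$ let $\varphi_y$ be the map $x_{2k+1}\mapsto x_{2k}$ defined by the elements of $R$ that equal $y$ on $E\cup Z$. Given an array and $a\in\{2k,2k+1,2k+2\}$, let $y_a$ be the part of row $a$ in the positions $E\cup Z$.

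By (B$_k$) we can change $x_{2k+1,2k+2}$ arbitrarily, keeping the rows $z+1$ and the other inputs with $q\le k$. By (A$_k$), applied successively, the rows in $E$ do not change. Hence the $y_a$ do not change, and
\begin{equation}\label{eq:semigroup}
\varphi_{y_{2k+1}}=\varphi_{y_{2k}}\varphi_{y_{2k+2}}.
\end{equation}

Every pair $(y_{2k},y_{2k+2})$ occurs. Indeed, by (A$_k$) we can choose rows $2k+2$ and $2k$ with these parts and the same shared entry. Choose the larger even rows in increasing order; only their even positions are constrained. Then choose the smaller even rows in decreasing order; only their odd positions are constrained. Now apply (R1).

Thus the $\varphi_y$ form a semigroup. In \eqref{eq:semigroup}, the rank (size of the image) of the left side is at most the rank of either factor. By (R2) the three ranks have the same average, so they are always equal. Therefore all $\varphi_y$ have the same rank $\rho$.

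\emph{Step 2: the rank is $|S|$.}
Consider \eqref{eq:polygon} for $T_Z$. The factors $T_{(k)}$ and $T_{[k+1]}$ both act on the column of wires $(0,k),\dots,(k,k)$. Fix the initial values of all other wires. Let $\Psi'$ and $\Psi$ be the maps of this column induced by $T_{(k-1)}\cdots T_{(0)}$ and by $T_{[0]}\cdots T_{[k]}$. The equation gives
\[
T_Z\Psi'=\Psi T_Z,
\]
so $\Psi$ and $\Psi'$ have the same number of periodic points.

Each factor in these two products meets the column in one wire, which is its last argument. So $\Psi$ is triangular: it applies to each of the $k+1$ wires a map $\varphi_y$, where $y$ depends only on the wires treated earlier. The map $\Psi'$ does the same to $k$ wires and fixes the wire $(k,k)$. Over a periodic point of the earlier wires, the return map of the next wire is a product of maps $\varphi_y$. All its powers have rank $\rho$, so it has exactly $\rho$ periodic points. Hence $\rho^{k+1}=\rho^k|S|$, that is, $\rho=|S|$. Thus $Z\cup\{2k\}\cup\{1,3,\dots,2k-1\}$ is a basis.

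The same two steps apply with $E=\{0,2,\dots,2k-2\}$ and the maps $x_{2k}\mapsto x_{2k+1}$. In Step~1 one varies the output $x_{2k,2k+1}$, and the factors in \eqref{eq:semigroup} are exchanged. In Step~2 one uses the inverse of \eqref{eq:polygon}. Hence $Z\cup\{2k+1\}\cup\{0,2,\dots,2k-2\}$ is also a basis. Together with (A$_k$), this proves (A$_{k-1}$).

\emph{Step 3: proof of} (B$_{k-1}$).
Among the arrays in (B$_k$), fixing row $2k+2$ means fixing the inputs with $q=k$. Likewise, fixing row $2k+1$ means fixing the outputs with $q=k$. In each case this gives one of the two assertions of (B$_{k-1}$). The other follows from (A$_{k-1}$), since the inputs and the outputs with $q\le k-1$ determine each other through the rows $1,3,\dots,2k-1$.
\end{proof}

For $m\ge1$ we write $T^\flat=T_{\{2m\}}$. This is the solution of order $m-1$ obtained by setting $x_{2m}=e$ and forgetting $x_{2m+1}$. Objects attached to it carry the sign $\flat$.

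Put $E_i=\{1,3,\dots,2i-1\}\cup\{2i+2,2i+4,\dots,2m\}$. By Theorem~\ref{thm:nondeg} there are permutations $\gamma_i(y)$ of $S$, for $y\in S^{E_i}$, such that
\begin{equation}\label{eq:transport}
x_{2i}=\gamma_i(x_{E_i})\,x_{2i+1}\qquad(x\in R).
\end{equation}
The faces $2i$ and $2i+1$ of a cell have the same core $J$, formed by the vertices in the positions $E_i$. Any two simplices with core $J$ are joined by a sequence of such steps. So their colours are related by a permutation that depends only on the colours of simplices not containing $J$.

Let $\kappa_i(y,z)$ be the value of $\gamma_i$ when $x_{2i-1}=y$, $x_{2i+2}=z$ and all other arguments are $e$. If $i=0$ or $i=m$, the nonexistent argument is ignored. Put
\[
c_i(y)=\kappa_i(y,e),\qquad d_i(z)=\kappa_i(e,z),\qquad C_i=c_i(S),\qquad D_i=d_i(S).
\]

\begin{lem}\label{lem:identities}
Omitting the index $i$, we have:
\begin{enumerate}
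\item $\kappa(e,e)=1$ and $\kappa(y,z)=d(z)c(y)=c(y)d(z)$; in particular $c_0$ and $d_m$ are constantly $1$;
\item $c(c(y)x)=c(y)c(x)$ and $d(d(z)x)=d(x)d(z)^{-1}$; hence $C$ and $D$ are groups acting freely on $S$;
\item $c(d(z)x)=d(c(z)e)\,c(x)$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(4)] if $m\ge1$ and $c_m(y)=1$, then $c_m(d_{m-1}(x)y)=1$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p,b,b',b'',q$ for $2i-1,2i,\dots,2i+3$. Consider arrays whose odd rows other than $p,b',q$ are constantly $e$. By (R1) and Theorem~\ref{thm:nondeg}, the entries
\[
y=x_{pb},\quad y'=x_{pb''},\quad z=x_{qb'},\quad z'=x_{qb''},\quad w=x_{pq},\quad x_{b'b''}
\]
can be chosen freely. Rows $p$ and $q$ give $x_{pb'}=\kappa(y,w)y'$ and $x_{qb}=\kappa(w,z')z$. Compute $x_{bb'}$ from $x_{b'b''}$, once by row $b'$ and once by rows $b''$ and $b$. This gives
\[
\kappa(\kappa(y,w)y',z)=\kappa(y,\kappa(w,z')z)\,\kappa(y',z').
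\]
If $i=0$ or $i=m$, the absent row is ignored.

Setting all variables equal to $e$ shows that the permutation $\kappa(e,e)$ is idempotent, hence trivial. Setting $y=w=z'=e$ gives $\kappa(y',z)=d(z)c(y')$. The substitutions $w=z=z'=e$ and $y=y'=w=e$ give (2), and $y=z=z'=e$ gives (3). Finally, $w=y'=z=e$ gives $c(y)=d(z')^{-1}c(y)d(z')$, which completes (1).

For (4), apply the mirror of the operation $\flat$ exactly $m-1$ times. The result is a solution of order $1$, with operations $x\cdot y=c_m(y)x$ and $x*y=d_{m-1}(x\cdot y)y$. One component of the Pentagon Equation reads $(x*y)\cdot((x\cdot y)*z)=x*(y\cdot z)$. For $z=y$ and $c_m(y)=1$, it says that $t=d_{m-1}(x)y$ satisfies $c_m(t)t=t$. By freeness, $c_m(t)=1$.
\end{proof}

Two colourings \emph{agree off $A$} if they agree on all simplices not containing $A$. A simplex on which they differ is \emph{critical}.

\begin{lem}\label{lem:critical}
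Suppose that two distinct colourings agree off $A$.
\begin{enumerate}
\item If $v$ is critical and $t\notin v$, then for some $i$ the faces $2i$ and $2i+1$ of $v\cup t$ are both critical. The two vertices they omit lie in one gap of $A$.
\item Some critical simplex meets every nonempty gap of $A$.
\item If $A$ is a spaced $m$-set, every simplex with core $A$ is critical.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (1) restates Theorem~\ref{thm:nondeg}. The omitted vertices are consecutive in $v\cup t\supseteq A$ and are not in $A$, so they lie in one gap. If $t$ lies in a gap missed by $v$, then (1) gives a critical simplex meeting more gaps than $v$. This proves (2). Part (3) follows from (2) and \eqref{eq:transport}.
\end{proof}

\section{Potentials of a bijective solution}\label{sec:potential}

We keep a finite bijective solution $T$ with base point $e$. In this section we express all colourings by potentials.

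\begin{lem}\label{lem:glue}
Let $P$ be finite, and let $I\subseteq P$ contain neither $\min P$ nor two neighbours. Suppose that colours are given on the simplices with at most $m$ vertices in $I$, and that they satisfy $R$ on the cells with at most $m$ vertices in $I$. Then they extend to a colouring of $P$.
\end{lem}

\begin{proof}
Lower simplices have at most $m$ vertices in $I$. Take the colouring with the given colours on them. By induction along the order in Lemma~\ref{lem:lower}, it suffices to show that each non-lower $v$ with $|v\cap I|\le m$ has an active vertex $t$ with $|(v\cup t)\cap I|\le m$.

If not, then $|v\cap I|=m$ and all active vertices lie in $I$. So $v_0=\min P$, and each open interval $(v_{2l-1},v_{2l})$ is empty or is a single point of $I$. In the first case at most one of its ends is in $I$, and in the second case neither is. The second case occurs, because $v$ is not lower. Hence $|v\cap I|<m$, a contradiction.
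\end{proof}

\begin{lem}\label{lem:single}
Let $J$ be a spaced $m$-subset of a finite set $P$ and let $x\in S$. There is a colouring of $P$ equal to $e$ off $J$ and to $x$ on all simplices with core $J$.
\end{lem}

\begin{proof}
For $m=0$ we have $T=\mathrm{id}$, and the constant colouring $x$ works. Let $m\ge1$, $j=\max J$ and $P'=P_{<j}$. By induction there is such a colouring $\chi'$ of $P'$ for $T^\flat$ and $J\setminus j$.

Define a colouring $\chi$ of $P_0=P'\cup\{j,j^+\}$ through its upper simplices. Those not containing $j$ get the colour $e$. The others are $v'\cup\{j,j^+\}$ with $v'$ upper in $P'$, and they get the colour $\chi'(v')$. By Lemma~\ref{lem:lower}, $\chi=e$ on $P_0\setminus j$. Hence $v'\mapsto\chi(v'\cup\{j,j^+\})$ is a colouring for $T^\flat$, and so it equals $\chi'$. For $j'\in J\setminus j$, all upper simplices of $P_0\setminus j'$ therefore have colour $e$. Thus $\chi=e$ off $J$.

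Add the remaining vertices $t$ in increasing order, using Lemma~\ref{lem:glue} with $I=J\cup t$ and the colour $e$ off $J$. All simplices with core $J$ have the same colour $x$, since $\gamma_i(e,\dots,e)=1$.
\end{proof}

For a function $f$ from potentials on $2m+1$ points to $S$, put $(\Phi\xi)(v)=f(\xi|_v)$. Here $\xi$ is a potential on any ordered set and $v$ is a simplex.

\begin{pro}\label{pro:f}
There is a unique function $f$ such that:
\begin{enumerate}
\item[(F1)] $\Phi\xi$ is a colouring for every potential $\xi$;
\item[(F2)] $f(\xi)=\xi_{\mathrm{core}}$ if all other entries of $\xi$ equal $e$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(F3)] for any fixed values of the other entries, $f$ is a bijective function of $\xi_{\mathrm{core}}$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\xi$ be a potential on a finite set $I$. Embed $I$ as a spaced subset of a finite set $P=I\sqcup F$. Call a colouring of $P$ \emph{adapted} to $\xi$ if it equals $e$ on the simplices with fewer than $m$ vertices in $I$, and equals $\xi_J$ on each simplex $v$ with core $J=v\cap I$.

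An adapted colouring exists: apply Lemma~\ref{lem:single} to each $J\cup F$, and then Lemma~\ref{lem:glue}. It is also unique. Otherwise, take a critical simplex $v$ with $A=v\cap I$ minimal. Then $|A|\ge m$, and the two colourings of $A\cup F$ agree off $A$. By Lemma~\ref{lem:critical}(2), some critical simplex contains $A$ and meets its $|A|+1$ gaps. So $|A|=m$ and $A$ is the core of that simplex, a contradiction.

Adapted colourings restrict to adapted colourings, and any two choices of $F$ embed in a third. Hence the colour of a simplex $v\subseteq I$ depends only on $\xi|_v$. This defines $f$ and proves (F1).

Let $J$ be the core of $v$. By \eqref{eq:transport}, $f(\xi|_v)$ is obtained from $\xi_J$ by a permutation that depends only on colours off $J$. These colours do not depend on $\xi_J$, and they are all $e$ if the other entries are. This proves (F2) and (F3).

Finally, let $f$ be any function with (F1) and (F2), and extend $\xi$ by $e$ to $P$. Then $\Phi\xi$ is adapted, so $f$ is unique.
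\end{proof}

Let $\xi'$ be a potential of order $m-1$ on $I'$, and let $I'<b<b'$. Write $\xi'*b$ for the potential with entries $\xi'_{J'}$ at the sets $J'\cup b$, $J'\subseteq I'$, and $e$ elsewhere. Then
\begin{equation}\label{eq:flat}
(\Phi^\flat\xi')(v')=\Phi(\xi'*b)(v'\cup\{b,b'\}),
\end{equation}
because the right side satisfies (F1) and (F2) for $T^\flat$.

\begin{lem}\label{lem:triangular}
Let $f$ be any function with \textup{(F3)}, and let $I$ be finite. Fix the non-spaced entries of $\xi$. Then the map from the spaced entries of $\xi$ to the values of $\Phi\xi$ on the lower simplices is bijective. The same holds for the upper simplices.
\end{lem}

\begin{proof}
A spaced $m$-subset of $I$ inside the lower simplex with core $J$ has one vertex in each pair $\{j_l,j_l^+\}$. So it is coordinatewise at least $J$. The map is therefore triangular, with bijections on the diagonal. The upper case is symmetric.
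\end{proof}

In particular, by Lemma~\ref{lem:lower}, every colouring of a finite set has the form $\Phi\xi$.

\section{From switching systems to solutions}\label{sec:construct}

\begin{thm}\label{thm:construct}
For an exact switching system and $e\in S$, formula \eqref{eq:star} defines a bijective solution with base point $e$. The function \eqref{eq:f} is the function attached to this solution by Proposition~\ref{pro:f}.
\end{thm}

\begin{proof}
The function \eqref{eq:f} satisfies (F2) and (F3). It is invariant under switchings, and it depends on a non-core entry $\xi_J$ only through its class in $Y_J$. A gap that is empty in $I$ is empty in every simplex containing $J$. So $\Phi$ has the same two invariance properties on every finite $I$.

Let $|I|=2m+2$, and let $R\subseteq S^{2m+2}$ be the set of all $\Phi\xi$. By (E2), each element of $R$ comes from a potential whose non-spaced entries are $e$. The lower simplices of $I$ are its odd faces, and the upper simplices are its even faces. By Lemma~\ref{lem:triangular}, $R$ is the graph of a bijection $T$.

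By the definition of $R$, (F1) holds. On $2m+3$ points, Lemma~\ref{lem:triangular} gives an array $\Phi\xi$ with any prescribed inputs. Hence $T$ is a solution.
\end{proof}

\section{From solutions to switching systems}\label{sec:recover}

Let $T$ be a finite bijective solution of order $m\ge1$ with base point $e$, and let $f$ be as in Proposition~\ref{pro:f}. Define
\[
x\sim_i x'\iff c_i(x)=c_i(x')\text{ and }d_i(x)=d_i(x').
\]
Let $U$ be the group of all $u\in\Sym(S)^m$ such that switching by $u$ never changes $\Phi\xi$. We call these data the \emph{canonical system} of $(T,e)$.

\begin{lem}\label{lem:invisible}
We have $x\sim_i x'$ if and only if the following holds. Whenever two potentials $\xi,\xi'$ on a finite set $I$ agree except at one set $J$, whose gap $i$ is empty, and $\xi_J=x$, $\xi'_J=x'$, then $\Phi\xi=\Phi\xi'$.
\end{lem}

\begin{proof}
First let $\xi$ have the entry $x$ at $J$ and $e$ elsewhere. Take a cell in which gap $i-1$ of $J$ has size $2$ and the other gaps have size $1$. Then $x_{2i-1}=x$ and $x_{2i}=e$, so \eqref{eq:transport} gives $x_{2i+1}=c_i(x)^{-1}e$. If instead gap $i+1$ has size $2$, we get $x_{2i}=d_i(x)e$. Call these two faces, when they exist, the \emph{tests}. In a test, gap $i$ is empty, an adjacent gap has size $2$, and the others have size $1$. Since $C_i$ and $D_i$ act freely, the tests agree for $x$ and $x'$ exactly when $x\sim_i x'$. This proves one implication.

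Conversely, let $x\sim_i x'$. Insert a set $F$ with at least two points in each gap of $I$, except the one that is gap $i$ of $J$. Extend $\xi$ and $\xi'$ by $e$. Suppose that their colourings differ, and take a critical $v$ with $A=v\cap I$ minimal. Then $A\supseteq J$, and the two colourings of $A\cup F$ agree off $A$. Some critical simplex in $A\cup F$ meets all $|A|$ nonempty gaps of $A$. Thus $2|A|\le2m+1$, so $A=J$.

In this simplex gap $i$ is empty, some gap $l$ has size $2$, and the others have size $1$. If $l<i-1$, insert a vertex in gap $i-1$. The two vertices of that gap then have positions $2i-1$ and $2i$, so Lemma~\ref{lem:critical}(1) must remove a vertex from gap $l$. If $l>i+1$, insert a vertex in gap $i+1$, where the positions are $2i+1$ and $2i+2$, and argue in the same way. In all cases a test is critical, which is a contradiction.
\end{proof}

Fix an $(m-1)$-subset $K\subset\Q$. For $\eta\in S^m$, let $\langle\eta\rangle$ be the potential on $\Q$ with the entry $\eta_l$ at each set $K\cup a$ whose $l$-th element is $a$, and $e$ elsewhere.

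\begin{lem}\label{lem:gauge}
The canonical system is a switching system. If $\Phi\langle\eta\rangle=\Phi\langle\eta'\rangle$, then $\eta'=u\eta$ for some $u\in U$.
\end{lem}

\begin{proof}
Let $J=\{j_1<\dots<j_m\}$, let $l\ne l'$, and let $u,u'\in U$. The commutator of the switchings by $u$ at $J\setminus j_l$ and by $u'$ at $J\setminus j_{l'}$ changes only the entry at $J$. It preserves $\Phi$, so it is trivial by (F3). Thus $\Gamma_l$ and $\Gamma_{l'}$ commute. The condition in Lemma~\ref{lem:invisible} is preserved by switching at $J\setminus j_l$, so each $\sim_i$ is invariant.

Put $\xi=\langle\eta\rangle$ and $\xi'=\langle\eta'\rangle$. Write $\xi[J,x]$ for $\xi$ with its entry at $J$ replaced by $x$. By (F3) and Lemma~\ref{lem:critical}(3), each of the maps $x\mapsto\Phi(\xi[J,x])$ and $x\mapsto\Phi(\xi'[J,x])$ is a bijection onto the set of colourings that agree with $\Phi\xi$ off $J$. So there is a permutation $\sigma_J$ with
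\[
\Phi(\xi[J,x])=\Phi(\xi'[J,\sigma_Jx]),
\]
and it can be read off any simplex with core $J$. If $K\not\subseteq J$, choose that simplex not to contain $K$; then $\sigma_J=1$. If $J=K\cup a$, then $\sigma_J$ depends only on the position of $a$. Hence $\sigma=(\sigma_J)$ is the switching at $K$ by some $u\in\Sym(S)^m$, and $u\eta=\eta'$.

It remains to show that $\Phi(\sigma\zeta)=\Phi\zeta$ for all $\zeta$. We may assume that $\zeta$ differs from $\xi$ in finitely many entries, and we use induction on their number. Let $J$ index one of them. By induction, the two colourings agree off $J$. Choose a simplex with core $J$ that contains none of the other altered sets. On it they agree by the definition of $\sigma_J$. By Lemma~\ref{lem:critical}(3) they are equal.
\end{proof}

Put
\[
U_0=\{u\in U: u_me\sim_m e\},\qquad V=\{u\in U_0: u_1=\dots=u_{m-1}=1\}.
\]
For $m\ge2$, the definitions show that $\sim_i^\flat$ equals $\sim_i$ for $i\le m-2$, and that $x\sim^\flat_{m-1}x'$ means $c_{m-1}(x)=c_{m-1}(x')$. For $m=1$ let $U^\flat$ be trivial.

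\begin{pro}\label{pro:count}
The following statements hold.
\begin{enumerate}
\item $\Gamma_m$ is transitive on $Y_m$.
\item Forgetting $u_m$ defines a surjection $U_0\to U^\flat$ with kernel $V$.
\item The map $u\mapsto u_me$ induces a bijection from $V$ onto the set of $\sim_{m-1}$-classes of elements $x$ with $c_{m-1}(x)=1$.
\end{enumerate}
\end{pro}

\begin{proof}
Write $c=c_{m-1}$, $d=d_{m-1}$ and $D=D_{m-1}$. Put
\[
X=\{x: d(x)=c_m(x)=1\},\qquad D'=\{d(x):c(x)=1\}.
\]
For $\tau\in D$ let $h(\tau)=c(\tau e)$. By Lemma~\ref{lem:identities}(3) we have $h(d(z))=d(c(z)e)$ and $c(\tau x)=h(\tau)c(x)$. So $h$ is a homomorphism and $D'\subseteq\ker h$.

By Lemma~\ref{lem:identities}(2) and (4), the map $(\tau,x)\mapsto\tau x$ embeds $D\times X$ in $c_m^{-1}(1)$. This set has $|S|/|C_m|=|S|/|Y_m|$ elements. Hence
\begin{equation}\label{eq:bound0}
|Y_m|\,|D'|\,|h(D)|\,|X|\le|S|.
\end{equation}

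Let $\Theta$ be the set of colourings $\theta$ of $\Q$ that equal $e$ off $K$ and for which $\theta(v)$, for $v\supseteq K$, depends only on the type of $K$ in $v$. It contains every $\Phi\langle\eta\rangle$. By Lemma~\ref{lem:gauge},
\begin{equation}\label{eq:bound1}
|S|^m\le|U|\,|\Theta|.
\end{equation}
We prove by induction on $m$ that equality holds in \eqref{eq:bound1}. For $m=1$ let $\Theta^\flat$ be a point.

\emph{An upper bound for $|U|$.}
Let $m\ge2$ and $u\in U_0$. On $I'\cup\{b,b'\}$, switch $\xi'*b$ by $u$ at $K'\cup b$, where $K'\subseteq I'$. This switches $\xi'$ by $(u_1,\dots,u_{m-1})$ at $K'$, and it creates one further entry $u_me$ at $K'\cup\{b,b'\}$. By Lemma~\ref{lem:invisible} that entry can be replaced by $e$. So \eqref{eq:flat} shows that $(u_1,\dots,u_{m-1})\in U^\flat$.

Next let $u\in V$ and $x=u_me$, so that $\Phi\langle e,\dots,e,x\rangle=e$. If $m\ge2$, evaluate this on a simplex in which $K$ has type $(1,\dots,1,2,2)$. There are two entries $x$. One has gap $m$ empty and can be replaced by $e$. For the other the simplex is a test, with value $c(x)^{-1}e$. So $c(x)=1$, which also holds for $m=1$.

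Suppose in addition that $x\sim_{m-1}e$, and evaluate on the type $(1,\dots,1,3)$. Two of the three entries $x$ can be replaced by $e$, and the third sits at the core. Thus $x=e$. Then $u$ fixes the constant potential, and (F2) gives $u=1$. Since $\sim_{m-1}$ is invariant, the map in (3) is therefore injective. Its target has $|D'|$ elements. Hence
\begin{equation}\label{eq:bound2}
|U|\le|Y_m|\,|U_0|\le|Y_m|\,|U^\flat|\,|V|\le|Y_m|\,|U^\flat|\,|D'|.
\end{equation}

\emph{An upper bound for $|\Theta|$.}
For $\theta\in\Theta$ let $\alpha$ be its value on the type $(1,\dots,1,3)$. A cell of type $(1,\dots,1,4)$ gives $d(\alpha)\alpha=\alpha=c_m(\alpha)\alpha$. So $\alpha\in X$. If $m=1$, then $\alpha$ determines $\theta$.

Let $m\ge2$ and $b=\max K<b'$. Then $\theta^\flat(v')=\theta(v'\cup\{b,b'\})$ defines an element of $\Theta^\flat$, on $\Q_{<b}\cong\Q$. It records the values of $\theta$ on the types ending in $1$. Let $\beta$ and $\omega$ be the values of $\theta$ on the types $(1,\dots,1,2,2)$ and $(1,\dots,1,3,1)$.

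We claim that $\theta^\flat$, $\alpha$ and $\beta$ determine $\theta$. Suppose that two distinct elements of $\Theta$ share these data. Some critical simplex meets all gaps of $K$. Its type must consist of ones and two entries $2$, in gap $m-1$ and in a gap $l<m-2$. Insert a vertex in gap $m-2$. The two vertices of that gap have positions $2m-3$ and $2m-2$, so Lemma~\ref{lem:critical}(1) removes a vertex from gap $l$ or from gap $m-1$. This contradicts the equality of $\beta$ or of $\theta^\flat$, respectively.

Now apply \eqref{eq:transport} with $i=m-1$ to cells of types $(1,\dots,1,3,2)$ and $(1,\dots,1,2,3)$. We obtain
\[
\beta=d(\omega)c(\beta)e,\qquad e=d(\beta)c(\alpha)\beta.
\]
Put $t=d(c(\beta)e)\in h(D)$. The first equation gives $d(\beta)=t\,d(\omega)^{-1}$. The second then gives $\beta=c(\alpha)^{-1}d(\omega)t^{-1}e$. Since $\theta^\flat$ determines $\omega$, there are at most $|h(D)|$ values of $\beta$ for given $\theta^\flat$ and $\alpha$. Thus, for all $m\ge1$,
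\begin{equation}\label{eq:bound3}
|\Theta|\le|\Theta^\flat|\,|X|\,|h(D)|.
\end{equation}

Combining \eqref{eq:bound0}--\eqref{eq:bound3} with the induction hypothesis, we get
\[
|S|^m\le|U|\,|\Theta|\le|U^\flat|\,|\Theta^\flat|\,|S|=|S|^m.
\]
So all these inequalities are equalities. The three equalities in \eqref{eq:bound2} are the three assertions.
\end{proof}

\begin{thm}\label{thm:recover}
The canonical system of $(T,e)$ is exact, and \eqref{eq:star} applied to it and to $e$ gives $T$. Moreover, $G(I)$ is transitive on $B(I)$ for every finite $I$.
\end{thm}

\begin{proof}
We use induction on $m$. By Proposition~\ref{pro:count}, $|U|=|Y_m|\,|U^\flat|\,|V|$. If $m=1$, then $|V|=|Y_0|$. If $m\ge2$, the map $Y_{m-1}\to Y_{m-1}^\flat$ is equivariant for $U_0$, acting through $u_{m-1}$. This group is transitive on the target, and one fibre has $|V|$ elements. So $|Y_{m-1}|=|Y^\flat_{m-1}|\,|V|$, and (E1) follows.

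For transitivity we prove a stronger statement: \emph{every potential on a finite set $I$ can be switched so that $\xi_J\sim_ie$ whenever $i$ is the last empty gap of $J$.}

Let $n=\max I$. For each $(m-1)$-set $L\not\ni n$, use Proposition~\ref{pro:count}(1) to switch at $L$ so that $\xi_{L\cup n}\sim_me$. This changes no other entry whose index contains $n$. From now on we switch only by elements of $U_0$, at sets not containing $n$. This preserves the relations $\xi_{L\cup n}\sim_me$.

Call the entries with $\max J=b$ \emph{layer $b$}, and treat the layers $b<n$ in increasing order. Layer $b$ is a potential of order $m-1$ on $I_{<b}$. If $m\ge2$, bring it into the required form for $T^\flat$ by switchings at sets $K'\subseteq I_{<b}$. By Proposition~\ref{pro:count}(2), these lift to switchings at $K'\cup b$ by elements of $U_0$. The lifts do not affect earlier layers.

Layer $b$ is now as required, except at the sets $J=J'\cup b$ whose gap $m-1$ is empty. For these we know that $c_{m-1}(\xi_J)=1$, which is automatic if $m=1$. By Proposition~\ref{pro:count}(3), a switching at $J'$ by an element of $V$ achieves $\xi_J\sim_{m-1}e$. It changes only entries at sets $J'\cup a$ with $a\ge b$, so it spoils nothing done before. This proves the statement, and hence (E2).

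By Lemma~\ref{lem:invisible} and (F2), $f(\xi)=\xi_{\mathrm{core}}$ whenever $\xi$ maps to $o$. Since $f$ is invariant under switchings, (E3) holds and $f$ is given by \eqref{eq:f}. By (F1), $T$ satisfies \eqref{eq:star}.
\end{proof}

\section{The classification of finite bijective solutions}\label{sec:complete}

Write $T(\mathcal S,e)$ for the solution built from an exact system $\mathcal S$ and an element $e\in S$.

\begin{pro}\label{pro:unique}
The canonical system of $(T(\mathcal S,e),e)$ is $\mathcal S$.
\end{pro}

\begin{proof}
Mark the canonical objects with a prime. By Theorem~\ref{thm:construct}, both systems have the same function $f$. Hence $U\le U'$, and $\sim_i$ refines $\sim_i'$ by Lemma~\ref{lem:invisible}. Condition (E1) for both systems gives
\[
|U|=\prod_i|Y_i|\ge\prod_i|Y_i'|=|U'|\ge|U|.
\]
So the two systems coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
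By Theorems~\ref{thm:construct} and~\ref{thm:recover}, only the assertion on isomorphism classes remains.

Let $\mathcal S$ be exact. For $x\in S$, let $f_x$ and $o_x$ be defined with $x$ in place of $e$. Choose $\sigma$ with $\sigma o_x=o_e$, and let $\pi$ be the permutation it induces on the core entry. Then $f_e=\pi f_x$. So $\pi$ is an isomorphism $T(\mathcal S,x)\to T(\mathcal S,e)$, and $\pi(x)=f_e(x,\dots,x)$. Thus the map on isomorphism classes is well defined. It is surjective by Theorem~\ref{thm:recover}.

For injectivity we may assume that $T(\mathcal S,e)=T(\mathcal S',e')=T$. On a large finite set, the constant colouring $e'$ equals $\Phi\xi$ for some $\xi$, where $\Phi$ comes from $f_e$. By Ramsey's theorem, $\xi$ has a constant value $x$ on some simplex. Then $f_e(x,\dots,x)=e'$. So $\pi$ is an isomorphism $T(\mathcal S,x)\to T$ that takes the base point $x$ to $e'$. It therefore carries one canonical system to the other. By Proposition~\ref{pro:unique}, $\mathcal S\cong\mathcal S'$.
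\end{proof}

\section{Examples and applications}\label{sec:examples}

We begin with a direct generalization of exact factorizations.

\begin{exa}\label{exa:chain}
Let $\Gamma=\Gamma_1\times\dots\times\Gamma_m$ be a finite group. Let $H_0,\dots,H_m$ be subgroups such that $H_i\supseteq\Gamma_l$ for $l\notin\{i,i+1\}$, and such that
\[
\Gamma\longrightarrow\Gamma/H_0\times\dots\times\Gamma/H_m
\]
is bijective. For a finite nonempty set $X$ put $S=X\times\Gamma$. Let $U=\Gamma_1\times\dots\times\Gamma_m$, with each factor acting by left multiplication. Let the classes of $\sim_i$ be the fibres of $S\to\Gamma/H_i$. We check that this system is exact.

Condition (E1) is clear, and $Y_J$ is a point if $J$ has two empty gaps. For positive integers $n=(n_1,\dots,n_m)$ with sum $|I|-m$, let $J(n,i)$ and $K(n,l)$ be the subsets of $I$ of types
\[
(n_1,\dots,n_i,0,n_{i+1},\dots,n_m)\quad\text{and}\quad(n_1,\dots,n_l+1,\dots,n_m).
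\]
For fixed $n$, the factors $\Gamma_l$ of $G(I)$ placed at $K(n,l)$ form a copy of $\Gamma$. It acts simply transitively on $\prod_iY_{J(n,i)}$ and trivially on the rest of $B(I)$. The remaining factors of $G(I)$ act trivially on $B(I)$ and on all spaced entries. This gives (E2) and (E3).
\end{exa}

For $m=1$ every exact system has this form, because $S$ maps equivariantly to the regular $U$-set $Y_0\times Y_1$. This is the classification of \cite{COV}.

\begin{exa}
Let $H=AB$ be an exact factorization of a finite group, and let $\Gamma=H^m$. Define $H_0$ by $h_1\in A$, define $H_m$ by $h_m\in B$, and define $H_i$ by $h_i=h_{i+1}$ for $0<i<m$. Example~\ref{exa:chain} gives a solution on $H^m$ for every $m$. Thus each finite matched pair, and in particular each finite skew brace, yields solutions along the whole hierarchy. For $m=2$, $A=H$ and $B=1$ we get, up to isomorphism,
\[
T\bigl((a,a'),(b,b'),(c,c')\bigr)=\bigl((a,a'),\,(ba,b'),\,(b'^{-1}ca',c'b')\bigr).
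\]
\end{exa}

For the Heptagon Equation, every system outside Example~\ref{exa:chain} involves a nontrivial central subgroup.

\begin{pro}
Consider an exact system of order $2$ with $\Gamma_1\cap\Gamma_2=1$. This holds, for instance, if $\Gamma_1\Gamma_2$ has trivial centre. Then the system is isomorphic to one in Example~\ref{exa:chain}.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:unique} the system is canonical. Take $I=\{0,\dots,6\}$, and write $\sigma\in G(I)$ as $\sigma_a=(g_a,h_a)$. Then $(\sigma\xi)_{ab}=g_bh_a\xi_{ab}$ for $a<b$. If $\sigma$ fixes $o$, it acts trivially on the spaced entries, by Lemma~\ref{lem:triangular}. Since $\Gamma_1\cap\Gamma_2=1$, this gives
\begin{equation}\label{eq:stab}
h_1=h_2=h_3=g_3=g_4=g_5=1.
\end{equation}

Switch the constant potential by an arbitrary $u$ at the vertex $0$. We can return to $o$ without switching at $0$ again. Indeed, $U_0$ is transitive on $Y_0$ through $u_1$, by Proposition~\ref{pro:count} for $T$ and $T^\flat$. Switch at $6$ to get $\xi_{06}\sim_0e$, and at $a=1,\dots,5$ to get $\xi_{a6}\sim_2e$. Switch at $1$ by an element of $U_0$ to get $\xi_{01}\sim_0e$. Then treat the layers $b\ge2$ as in Theorem~\ref{thm:recover}.

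By \eqref{eq:stab}, the entry at $\{0,3\}$ now shows that $u_2e\sim_0e$. So $\Gamma_2$ fixes a point of $Y_0$. It centralizes the transitive group $\Gamma_1$, so it acts trivially on $Y_0$. By symmetry, $\Gamma_1$ acts trivially on $Y_2$.

For $1\le a\le4$, the boundary entries at $\{0,a+1\}$, $\{a,a+1\}$ and $\{a,6\}$ are therefore moved only by $(g_{a+1},h_a)$. Hence $\Gamma=\Gamma_1\times\Gamma_2$ is transitive on $Y_0\times Y_1\times Y_2$. It follows that the other $Y_J$ are points, and $|B(I)|=|U|^4$.

The action on $B(I)$ factors through $(h_1,\sigma_2,\sigma_3,\sigma_4,g_5)\in\Gamma_2\times U^3\times\Gamma_1$. If such an element fixes $o$, then $\sigma_4=(1,h_4)$ lies in $V$ and $h_4e\sim_1e$. So $\sigma_4=1$ by Proposition~\ref{pro:count}(3), and symmetrically $\sigma_2=1$. With \eqref{eq:stab}, the action is free. Thus $|\Gamma|=|U|$. So $U=\Gamma$, it acts simply transitively on $Y_0\times Y_1\times Y_2$, and $S\cong X\times\Gamma$.
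\end{proof}

\begin{exa}\label{exa:words}
Let $A$ be a finite abelian group and $\tau\in\{-,0,+\}^m$. Set $\tau_0=\tau_{m+1}=0$, and let $[\,\cdot\,]$ be $1$ for a true statement and $0$ for a false one. The equations
\begin{equation}\label{eq:words}
x_{2i}-x_{2i+1}=[\tau_i=+]\,x_{2i-1}-[\tau_{i+1}=-]\,x_{2i+2}\qquad(0\le i\le m)
\end{equation}
are triangular in both directions, so they define a bijection $T_\tau$ of $A^{m+1}$.

Extend a potential by zero to tuples with a repeated vertex, and multilinearly to formal differences. Put $f(\xi)=\xi(\varepsilon_1,\dots,\varepsilon_m)$, where $\varepsilon_l$ is $v_{2l-1}-v_{2l-2}$, $v_{2l-1}$ or $v_{2l-1}-v_{2l}$ according as $\tau_l$ is $-$, $0$ or $+$. By multilinearity, $\Phi\xi$ satisfies \eqref{eq:words} on each cell. So $T_\tau$ is a solution by Lemma~\ref{lem:triangular}.
\end{exa}

Solutions of this kind are close to the constructions in \cite{MH,MM1}. Our classification shows that on a set of prime size there are no others.

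\begin{cor}
Let $p$ be a prime. Up to isomorphism, the $(2m+3)$-gon equation has exactly $3^m$ bijective solutions of cardinality $p$, namely the $T_\tau$ on $\mathbb Z/p$.
\end{cor}

\begin{proof}
The groups $C_i$ and $D_i$ act freely, so each $Y_i$ has size $1$ or $p$. By (E1), $U$ is a $p$-group. The commuting groups $\Gamma_l$ therefore lie in one regular cyclic group. Identify $S$ with $\mathbb Z/p$ so that they act by translations and $e=0$. Then $f$ is linear, and so is $R$.

By Lemma~\ref{lem:identities}(2), $c_i(y)$ is the translation by $0$ or by $y$, and $d_i(z)$ is the translation by $0$ or by $-z$. By Lemma~\ref{lem:identities}(4), applied to $T,T^\flat,\dots$, the maps $c_l$ and $d_{l-1}$ are not both nontrivial. This defines a word $\tau$ and settles the case $m=1$.

Let $m\ge2$. Apply induction to $T^\flat$ and to its mirror analogue. It follows that the relations \eqref{eq:transport} are \eqref{eq:words}, except for a possible term $\lambda x_1$ in the last one and $\mu x_{2m}$ in the first. Put $\alpha=[\tau_m=+]$, and in an array put $\Delta_a=x_{a,2m+1}-x_{a,2m}-x_{a,2m+2}$. The last relation in the rows $2m$, $2m+1$, $2m+2$ gives $\lambda\Delta_1+\alpha\Delta_{2m-1}=0$. Substituting the last relation in the rows $1$ and $2m-1$, we obtain
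\[
\lambda\bigl(\lambda y_1+(\alpha-1)y_{2m-1}+\alpha y_{2m-2}\bigr)=0,
\]
where $y$ is row $1$, an arbitrary element of $R$. Theorem~\ref{thm:nondeg} forces $\lambda=0$. By symmetry, $\mu=0$.

Finally, $\tau$ records on which arguments each $\gamma_i$ depends. So different words give non-isomorphic solutions.
\end{proof}

For $m=1$ the set $X$ always splits off as a direct factor carrying the identity solution. Our last example shows that this fails for $m=2$. It is the reason why Definition~\ref{def:system} allows arbitrary actions on $S$.

\begin{exa}
Let a finite abelian group $A$ act on a finite set $X$. Direct substitution shows that
\[
T\bigl((a,x),(b,y),(c,z)\bigr)=\bigl((a,x),\,(a+b,y),\,(b+c,(a+b)\cdot z)\bigr)
\]
is a bijective solution to the Heptagon Equation on $A\times X$. It maps onto $T_{++}$ and restricts to the identity on $\{0\}\times X$. If the action is nontrivial, its third output depends on its first input. So it is not the direct product of these two solutions.
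\end{exa}

\end{document}
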